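# Okubo-Zweig-Iizuka Rule Violation from the Complete Sum of Hadronic Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two-meson loops violate the Okubo-Zweig-Iizuka (OZI) rule by mixing $s\bar s$ with $n\bar n=(u\bar u+d\bar d)/\sqrt2$. We sum all such loops, with their energy denominators, in the ${}^3P_0$ model with harmonic confinement and a uniform hyperfine splitting. The result is a one-dimensional integral, valid for every nonet without radial excitation and for arbitrary quark masses and meson sizes. Below threshold the mixing amplitude has the sign $-CP(-1)^J$. The loops of a spin-$J$ nonet obey exactly $J$ moment sum rules (two for $0^{-+}$), of which the known closure cancellation is the first. For equal masses and sizes the amplitude falls exponentially with spin at all real energies. Parts of the sign rule are also proved for linear plus Coulomb confinement.

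## 1. Introduction

The OZI rule [1] states that processes with disconnected quark lines are weak. Lipkin [2] stressed that two allowed steps, such as $\phi\to K\bar K\to\omega$, can make up a forbidden one. The rule therefore needs cancellations among loops, and he showed that both signs occur.

Geiger and Isgur [3] found an exact cancellation in the closure limit, where all intermediate states share one energy denominator. It holds for every nonet except $0^{++}$. Away from this limit the sum was done numerically, nonet by nonet, with up to about $10^4$ channels [3,4,5]. The remainder was regarded as too model sensitive to predict [5].

Lipkin and Zou [6] offered a simpler account, reviewed by Zou in [7]. Mixing should be small when all four loops made of $K$ and $K^*$ are allowed, and larger when selection rules remove some of them. This argument is qualitative and leaves out excited mesons.

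Close and Thomas [8], building on [9], reduced the spin sum over a degenerate multiplet to a $6j$ symbol. They showed that it vanishes for spin-singlet nonets. They left the spatial sum open, and remarked that for orbitally excited nonets no general conclusion beyond closure could be drawn.

Here we do the spatial sum and obtain such conclusions. A $C$-dependent sign, and a weakening of OZI violation along Regge trajectories, were anticipated in dual unitarization [10]. To our knowledge they have not been derived from the sum over loops.

We first set up the amplitude and its spin algebra. Next we sum the loops and derive the signs, the sum rules and the behavior at high spin. We then turn to other potentials, and finally conclude. All results are at second order in pair creation.

## 2. OZI rule and $s\bar s$-$n\bar n$ mixing

Let quark 1 and antiquark 2, of mass $m$, form the initial meson. A pair 3, 4 of another flavor and of mass $m'$ is created, and the mesons (14) and (32) propagate. Then 1 and 2 annihilate, leaving the meson (34). In the rest frame define
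$$\mathbf r=\mathbf x_1-\mathbf x_2,\quad \mathbf r'=\mathbf x_3-\mathbf x_4,\quad \mathbf Z=\tfrac12(\mathbf x_1+\mathbf x_2-\mathbf x_3-\mathbf x_4),\quad \boldsymbol\xi=\mathbf r+\mathbf r' .$$
The separations inside the loop mesons are $\mathbf x_{14}=\mathbf Z+\boldsymbol\xi/2$ and $\mathbf x_{32}=-\mathbf Z+\boldsymbol\xi/2$.

In the ${}^3P_0$ model [11] the pair is created in the state $\gamma(\mathbf Z)\sum_jO_j|j\rangle$. Here $|j\rangle$ are the Cartesian spin-triplet states, and $\mathbf O$ is the relative coordinate times a radial form factor. The function $\gamma$ is real, spherically symmetric, smooth and rapidly decreasing. It keeps the pair near the meson and includes the coupling and color factors.

The two vertices produce the four-quark states
$$\Phi=\gamma\,\psi(\mathbf r)\sum_jO'_j(\mathbf r')|j\rangle_{34},\qquad \Phi'=\gamma\,\psi'(\mathbf r')\sum_kO_k(\mathbf r)|k\rangle_{12}.$$
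The meson wave functions $\psi,\psi'$ have the same spin-angle part ${}^{2S+1}L_J$. Pair operators are fermion bilinears and commute, so no further sign arises.

With $H$ the Hamiltonian of the two free loop mesons, the sum over all loops is
$$A(E)=\langle\Phi'|(E-H)^{-1}|\Phi\rangle=\int\frac{d\nu(E')}{E-E'} . \tag{1}$$
The $s\bar s$-$n\bar n$ element of the mass matrix is $\sqrt2A$. The signed measure $d\nu$ contains all the cancellations. For $E$ below the lowest threshold,
$$A(E)=-\int_0^\infty d\tau\,e^{E\tau}K(\tau),\qquad K(\tau)=\langle\Phi'|e^{-\tau H}|\Phi\rangle . \tag{2}$$
The closure result of [3] is $K(0)=0$. We shall find $K$ for all $\tau$.

**Spin matrix elements.** Let $\Pi_{14}=(1-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_4)/4$ and $\Pi_{32}$ project on spin-singlet loop mesons. Represent the spin state of a pair by a matrix $F$, equal to $1$ for the singlet and $\sigma_j$ for the triplet. The quark spin acts as $F\to\sigma_cF$ and the antiquark spin as $F\to-F\sigma_c$.

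For a triplet nonet, let $i$ and $l$ be the initial and final meson spin indices. Write $I=\delta_{ik}\delta_{jl}$, $X=\delta_{il}\delta_{jk}$ and $T=\delta_{ij}\delta_{kl}$. Pauli traces give $X-T$ for both $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_4$ and $\boldsymbol\sigma_3\cdot\boldsymbol\sigma_2$. For a singlet nonet they give $-\delta_{jk}$. Hence
$$\begin{array}{llll}
\text{triplet:}&1\to I,&\Pi_{14},\Pi_{32}\to\frac14(I-X+T),&\Pi_{14}\Pi_{32}\to\frac14T,\\[2pt]
\text{singlet:}&1\to0,&\Pi_{14},\Pi_{32}\to\frac14\delta_{jk},&\Pi_{14}\Pi_{32}\to0 .
\end{array}\tag{3}$$
The last column holds because $\Pi_{14}\Pi_{32}$ vanishes unless the total quark spin is zero, where it equals $\Pi_{14}$.

**Coupling to total $J$.** Represent the initial orbital state by $(\mathbf a\cdot\mathbf r)^L$ and the conjugated final one by $(\mathbf b\cdot\mathbf r')^L$, with complex null vectors $\mathbf a,\mathbf b$. With spin vectors $\mathbf e,\mathbf e'$, the unit operator corresponds to $(\mathbf a\cdot\mathbf b)^L\,\mathbf e\cdot\mathbf e'$. We also need the two invariants
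$$(\mathbf a\cdot\mathbf b)^{L-1}(\mathbf a\cdot\mathbf e')(\mathbf b\cdot\mathbf e),\qquad(\mathbf a\cdot\mathbf b)^{L-1}(\mathbf a\cdot\mathbf e)(\mathbf b\cdot\mathbf e').$$
Call their eigenvalues $x$ and $y$.

The second invariant factors through a tensor of rank $L-1$, so $y=0$ unless $J=L-1$. Its trace is $2L+1$, so in that case $y=(2L+1)/(2L-1)$. Applying $(\mathbf L\cdot\mathbf S)_{il}=r_l\partial_i-r_i\partial_l$ gives $\mathbf L\cdot\mathbf S=L(x-y)$. With $\epsilon=1/(2L-1)$,
$$(Lx,Ly)=(L,0),\quad(-1,0),\quad(\epsilon,\,L+1+\epsilon)\qquad\text{for }J=L+1,\ L,\ L-1. \tag{4}$$

## 3. Hadronic loop sum for harmonic confinement

We take
$$H=\sum_{n=1}^4\frac{\mathbf p_n^2}{2m_n}+\frac\kappa2(\mathbf x_{14}^2+\mathbf x_{32}^2)-\Delta(\Pi_{14}+\Pi_{32})+\text{const}. \tag{5}$$
Its eigenstates are all pairs of oscillator mesons, in all partial waves. The hyperfine splitting $\Delta\ge0$ stands for $m_{K^*}-m_K$ and is the same at every level. Short-range hyperfine forces are considered in Sect. 4.1.

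The radial factors of $\psi,\psi',O,O'$ are $e^{-\beta^2r^2/2}$, $e^{-\beta'^2r'^2/2}$, $e^{-\alpha^2r^2/2}$ and $e^{-\alpha'^2r'^2/2}$. The four widths are arbitrary, and $\psi,\psi'$ are normalized.

### 3.1 Closed form

The potential equals $\kappa\mathbf Z^2+\kappa\boldsymbol\xi^2/4$. Put $\bar m=mm'/(m+m')$ and $\Omega^2=\kappa/\bar m$. The motion separates into three parts:

- $\mathbf Z$ is an oscillator. Together with the constant in (5), it gives a factor $g(\tau)=\langle\gamma|e^{-\tau H_Z}|\gamma\rangle>0$ common to all nonets.
- $\boldsymbol\xi$ is an oscillator of mass $\bar m/2$ and frequency $\Omega$.
- $(m\mathbf r-m'\mathbf r')/(m+m')$ moves freely with mass $(m+m')/2$.

For each Cartesian component, the kernel of the last two motions is $(2\pi)^{-1}\mathcal J^{1/2}e^{-\mathcal S}$, where
$$\mathcal J=\frac{mm'\Omega}{4\tau\sinh\Omega\tau},\qquad \mathcal S=\frac{m(r_\tau-r_0)^2+m'(r'_\tau-r'_0)^2}{4\tau}+\frac12(\xi_0,\xi_\tau)D\binom{\xi_0}{\xi_\tau},$$
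$$D=\begin{pmatrix}d&d'\\d'&d\end{pmatrix},\qquad d=\frac{\bar m}{2\tau}(\Omega\tau\coth\Omega\tau-1),\qquad d'=\frac{\bar m}{2\tau}\Big(1-\frac{\Omega\tau}{\sinh\Omega\tau}\Big).$$
Since $d-d'=(\bar m/2\tau)[\Omega\tau\coth(\Omega\tau/2)-2]$, we have
$$0<d'<d,\qquad d'<\frac{\bar m}{2\tau}<\frac{\min(m,m')}{2\tau}. \tag{6}$$

Set $\rho=-r'$ and include the four radial factors. The result is a Gaussian weight in $(r_0,r_\tau,\rho_0,\rho_\tau)$ with the positive definite matrix
$$M=\begin{pmatrix}R+D&-D\\-D&R'+D\end{pmatrix}, \tag{7}$$
$$R=\frac m{2\tau}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+\begin{pmatrix}\beta^2&0\\0&\alpha^2\end{pmatrix},\qquad R'=\frac{m'}{2\tau}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+\begin{pmatrix}\alpha'^2&0\\0&\beta'^2\end{pmatrix}.$$
Denote the off-diagonal entries of $M^{-1}$ by
$$u=\langle r_0\rho_\tau\rangle,\quad u'=\langle r_\tau\rho_0\rangle,\quad v=\langle r_0r_\tau\rangle,\quad v'=\langle\rho_0\rho_\tau\rangle,\quad w=\langle r_0\rho_0\rangle,\quad w'=\langle r_\tau\rho_\tau\rangle,$$
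and put $U=uu'$, $V=vv'$, $W=ww'$.

Two properties of these numbers decide all the signs.

*All six are positive.* By (6), every off-diagonal entry of $M$ is negative. Write $M=s-Q$ with $s$ above the largest eigenvalue of $M$. Then $Q$ has positive entries and norm below $s$, so $M^{-1}=\sum_nQ^n/s^{n+1}$ has positive entries.

*$U$ is the smallest of the three products.* For any split into $2\times2$ blocks,
$$(M^{-1})_{12}=-M_{11}^{-1}M_{12}(M_{22}-M_{21}M_{11}^{-1}M_{12})^{-1},$$
so $\det(M^{-1})_{12}=\det M_{12}/\det M$. Split first into $r$ and $\rho$, and then into times $0$ and $\tau$. In the second case $\det M_{12}=(d'-m/2\tau)(d'-m'/2\tau)-d'^2=\mathcal J$. Thus
$$W-U=\frac{\det D}{\det M}>0,\qquad V-U=\frac{\mathcal J}{\det M}>0. \tag{8}$$

The spatial matrix element is $(-1)^{L+1}$ times the Gaussian integral of $(\mathbf a\cdot\mathbf r_0)^L\rho_{0j}\,r_{\tau k}(\mathbf b\cdot\boldsymbol\rho_\tau)^L$. Because $\mathbf a^2=\mathbf b^2=0$, Wick's theorem leaves three terms:
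$$(-1)^{L+1}Nu^{L-1}(\mathbf a\cdot\mathbf b)^{L-1}\big[U(\mathbf a\cdot\mathbf b)\delta_{jk}+LVa_kb_j+LWa_jb_k\big]. \tag{9}$$
Using (8) and the norms of $\psi,\psi'$, the prefactor is
$$N=(4\pi\beta\beta')^{3/2}(2\beta\beta')^L\,g(\tau)\,(V-U)^{3/2}>0 .$$

Now put $\lambda=e^{\Delta\tau}\ge1$. The spin factor is $1+(\lambda-1)(\Pi_{14}+\Pi_{32})+(\lambda-1)^2\Pi_{14}\Pi_{32}$. By (3) it becomes
$$\tfrac12(1+\lambda)I-\tfrac12(\lambda-1)X+\tfrac14(\lambda^2-1)T$$
for triplets, and $\frac12(\lambda-1)\delta_{jk}$ for singlets. Contraction with the bracket in (9) gives
$$I\to U+LyV+LxW,\qquad T\to U+LxV+LyW,\qquad X,\ \delta_{jk}\to\Sigma\equiv3U+L(V+W).$$
Inserting (4), we obtain the sum of all loops:
$$\boxed{K(\tau)=(-1)^{L+1}N\,u^{L-1}B} \tag{10}$$
with
$$\begin{aligned}
B({}^3L_{L+1})&=\tfrac14[(\lambda-2)^2+3]\,U+\tfrac14L(\lambda-1)^2V+LW,\\
B({}^3L_{L-1})&=\tfrac14[(\lambda-2)^2+3]\,U+\big[L+\tfrac12(1+\lambda)+\tfrac14\epsilon(1+\lambda)^2\big]V\\
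&\quad+\tfrac14\big[L(\lambda-1)^2+\lambda^2-1+\epsilon(1+\lambda)^2\big]W,\\
B({}^3L_L)&=-\tfrac12(1+\lambda)(W-U)-\tfrac12(\lambda-1)\Sigma-\tfrac14(\lambda^2-1)(V-U),\\
B({}^1L_L)&=\tfrac12(\lambda-1)\Sigma .
\end{aligned}\tag{11}$$

These formulas contain the known spin weights, which provides a check. The powers $\lambda^2,\lambda,1$ count loops with two, one and no singlet mesons.

- For $1^{--}$, $B\propto\lambda^2-4\lambda+7$. This is the ratio $1:4:7$ with Lipkin's signs [8].
- For $L=1$, the coefficients of $W$ are $(3\lambda^2+1)/4$, $-\lambda$, $1$ and $(\lambda-1)/2$ for $0^{++}$, $1^{++}$, $2^{++}$ and $1^{+-}$. These are the S-wave weights tabulated by Barnes and Swanson [9], again with Lipkin's signs.
- At $\Delta=0$ the singlets vanish, as found in [8].

### 3.2 Signs and ordering

By (8) and $\lambda\ge1$, the terms in each expression (11) share one sign. Thus $K(\tau)$ never changes sign, and (2) gives $\operatorname{sign}A=(-1)^L\operatorname{sign}B$. With $C=(-1)^{L+S}$ and $P=(-1)^{L+1}$, this is
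$$\boxed{\operatorname{sign}A(E)=-CP(-1)^J}\qquad\text{for all }E\text{ below threshold}. \tag{12}$$
For singlets we assume $\Delta>0$. The rule is independent of the masses, the widths, $\kappa$, $\gamma$ and the size of $\Delta$. By linearity it also holds when each radial factor is a positive superposition of Gaussians, for example an exponential.

Next compare members of one multiplet, with the same radial functions and the same $E$ below threshold. Eq. (11) shows at once that $-B({}^3L_L)>B({}^1L_L)$. For $L=1$ it also gives
$$B({}^3P_0)+B({}^3P_1)=\tfrac12[(\lambda-2)^2+3]U+\tfrac12(\lambda+5)V+\tfrac14(3\lambda-1)(\lambda-1)W>0,$$
$$B({}^3P_0)-B({}^3P_2)=\tfrac32(1+\lambda)V+\tfrac34(\lambda^2-1)W>0 .$$
Therefore
$$|A(0^{++})|>|A(1^{++})|>|A(1^{+-})|,\qquad|A(0^{++})|>|A(2^{++})| . \tag{13}$$

We can now test the counting of allowed loops in [6,7]. That counting expects more mixing for $1^{++}$ and $1^{+-}$ than for $2^{++}$. At $\Delta=0$ the selection rules are unchanged, but $|B({}^3P_1)|=W-U$ while $B({}^3P_2)=W+U$. Hence
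$$0=|A(1^{+-})|<|A(1^{++})|<|A(2^{++})|\qquad(\Delta=0). \tag{14}$$
The order is the reverse of the expected one. In the complete sum, an excess of axial over tensor mixing requires the hyperfine splitting.

### 3.3 Sum rules beyond closure

The moments of the loop spectrum are $\mu_n=\int E'^n\,d\nu=(-1)^nK^{(n)}(0)$. They all exist, because $\Phi$ and $\Phi'$ are smooth and rapidly decreasing.

As $\tau\to0$, we have $d\simeq\kappa\tau/6$ and $d'\simeq\kappa\tau/12$. Every entry of $R^{-1}$ tends to $(\alpha^2+\beta^2)^{-1}$, and every entry of $R'^{-1}$ to $(\alpha'^2+\beta'^2)^{-1}$. The block inverse and (8) then give
$$V\to V_0=\frac1{(\alpha^2+\beta^2)(\alpha'^2+\beta'^2)},\qquad u,u',w,w'\simeq\tfrac12\kappa V_0\tau,\qquad W-U\simeq\frac{\kappa^2V_0\tau^4}{12mm'} .$$
The terms of (11) cannot cancel each other, so the leading power of $\tau$ can be read off:

- For ${}^3L_{L+1}$, $B\propto\tau^2$.
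- For ${}^3L_{L-1}$, $B$ tends to a nonzero constant.
- For ${}^3L_L$, $B\simeq-\frac12(L+1)\Delta V_0\tau$. If $\Delta=0$, then $B\propto\tau^4$.
- For ${}^1L_L$, $B\simeq\frac12L\Delta V_0\tau$. If $L=0$, then $B\propto\Delta\tau^3$.

Multiplying by $u^{L-1}$ shows that, for $\Delta>0$, $K\propto\tau^J$ in every nonet except $0^{-+}$, where $K\propto\tau^2$. With that exception,
$$\boxed{\mu_0=\mu_1=\dots=\mu_{J-1}=0,\qquad\mu_J\ne0 .} \tag{15}$$
Closure is the first of these relations. The others mean that $A(E)$ falls as $E^{-J-1}$ far below threshold. Equivalently, the first $J$ terms vanish when the denominators are expanded about any common energy.

Table 1 counts the vanishing moments. The hyperfine splitting removes none of the sum rules of the natural-parity nonets. It leaves the two axial nonets with only one each.

**Table 1.** The sign (12) and the number of vanishing moments. The numerical $s\bar s$-$n\bar n$ loop amplitudes are those of [3], as quoted in [7]. The empirical $u\bar u$-$d\bar d$ amplitudes are from [5], where the scalar entry is a quenched lattice value. Amplitudes are in MeV.

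| $J^{PC}$ | Sign | Sum rules, $\Delta=0$ | Sum rules, $\Delta>0$ | Numerical loops | Empirical |
|---|---|---|---|---|---|
| $0^{++}$ | $-$ | 0 | 0 | $-537$ | $\simeq-520$ |
| $1^{++}$ | $+$ | 4 | 1 | $+89.5$ | $+11\pm15$ |
| $1^{+-}$ | $-$ | all | 1 | $-59.4$ | $-32\pm12$ |
| $1^{--}$ | $+$ | 1 | 1 | $+8.6$ | $+7\pm1$ |
| $2^{++}$ | $-$ | 2 | 2 | $-7.1$ | $-22\pm3$ |
| $3^{--}$ | $+$ | 3 | 3 | $+7.4$ | $-12\pm4$ |
| $0^{-+}$ | $+$ | all | 2 | | $+400\pm200$ |

All six numerical amplitudes have the sign (12) and obey (13). This comparison is only indicative. Those calculations use a different vertex, and physical masses that mostly lie above threshold, where (12) makes no claim. Indeed, the small vector and tensor entries can take either sign in [5]. Three of the four D-wave predictions of [4], and the empirical $3^{--}$ value, have the sign opposite to (12).

The empirical column also includes effects other than loops, notably the anomaly for $0^{-+}$. Instantons have been argued to explain the observed signs as well [12].

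### 3.4 High spin at physical energies

Above threshold we can still bound the amplitude. Take $m=m'$, and let all four widths equal the oscillator value $\beta^2=\bar m\Omega$. Put $\zeta=e^{-\Omega\tau}$ and $f=(1+\Omega\tau/2)^{-1}$.

Now $M$ is symmetric under $r\leftrightarrow\rho$ and under $0\leftrightarrow\tau$. Its eigenvalues are $\beta^2$ times $1$, $1/(1-f)$, $2/(1+\zeta)$ and $2/(1-\zeta)$. Inverting it gives
$$u=u'=\frac{f-\zeta}{4\beta^2},\qquad v=v'=\frac{f+\zeta}{4\beta^2},\qquad w=w'=\frac{1-f}{4\beta^2},$$
$$K=(-1)^{L+1}\,2\beta^2\Big(\frac{\pi f\zeta}{\beta^2}\Big)^{3/2}g\,\Big(\frac{f-\zeta}2\Big)^{L-1}B . \tag{16}$$
Both sides are analytic for $\operatorname{Re}\tau>0$ and continuous up to the imaginary axis. For real $E$,
$$A(E+i0)=-i\int_0^\infty dt\,e^{iEt}K(it).$$

At $\tau=it$ we have $|\lambda|=|\zeta|=1$ and $|g|\le g(0)$. Also $|B|$ is at most a constant times $L+1$, and $|f|^{3/2}$ is integrable in $t$. It remains to bound $|f-\zeta|=|fe^{is}-1|$, where $s=\Omega t$.

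For $s\ge8/3$ we have $|f|\le3/5$, so $|f-\zeta|\le8/5$. For $s\le8/3$ we use
$$\Big|\frac d{ds}(fe^{is})\Big|=\frac{2\sqrt{1+s^2}}{4+s^2}\le\frac1{\sqrt3},$$
which gives $|f-\zeta|\le8/(3\sqrt3)<8/5$. Therefore
$$\boxed{|A(E+i0)|\le c\,(L+1)(4/5)^L}\qquad\text{for all real }E, \tag{17}$$
with $c$ independent of $E$, $L$, $S$, $J$ and $\Delta$. For $L=0$ the bound holds because $u^{-1}B$ is bounded.

This suppression is due to cancellation. Here $\Phi'$ is obtained from $\Phi$ by exchanging the two pairs, and the exchange commutes with $H$. So $d\nu$ is the difference of the positive contributions of even and odd states. Their sum has total weight $\|\Phi\|^2$, which does not decrease with $L$.

In summary, the complete loop sum has a fixed sign below threshold, and its cancellations strengthen with spin.

## 4. Other possible confining potentials

The count (15) and the bound (17) rely on harmonic confinement. Two parts of the sign rule do not.

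### 4.1 First correction to closure

Allow any quark kinetic energy, relativistic or not, and let each loop meson have the interaction $\mathcal V(x)-\Pi\,h(x)$. Take $\psi'=\psi$ and $O'=O$, with arbitrary smooth, rapidly decreasing radial functions. Radial excitations are thus included. Assume that the Fourier transform $\Gamma(\mathbf q)$ of $\gamma^2$ is positive, as it is for a Gaussian.

For any nonet other than $0^{++}$, we have $\mu_0=0$ and $E^2A(E)\to\mu_1=\langle\Phi'|H|\Phi\rangle$ as $E\to-\infty$. The kinetic terms do not contribute to $\mu_1$. Each of them leaves one pair untouched, and the overlap of that pair vanishes.

For the potential terms, use $e^{i\mathbf q\cdot\mathbf x_{14}}=e^{i\mathbf q\cdot\mathbf Z}e^{i\mathbf q\cdot\mathbf r/2}e^{i\mathbf q\cdot\mathbf r'/2}$, and likewise for $\mathbf x_{32}$. Write $[F]=\int d^3r\,e^{i\mathbf q\cdot\mathbf r/2}F$. The $\mathbf r$ integral gives $[\psi_iO_k]$. By parity the $\mathbf r'$ integral gives $(-1)^{L+1}[\psi_lO_j]^*$. Contracting with (3),
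$$\mu_1=(-1)^{L+1}\int\frac{d^3q}{(2\pi)^3}\,\Gamma\times\begin{cases}(2\tilde{\mathcal V}-\frac12\tilde h)\,\big|[\boldsymbol\psi\cdot\mathbf O]\big|^2+\frac12\tilde h\,\big|[\boldsymbol\psi\times\mathbf O]\big|^2,&S=1,\\[3pt]-\frac12\tilde h\,\big|[\psi\,\mathbf O]\big|^2,&S=0 .\end{cases}\tag{18}$$

For ${}^3L_L$ states $\boldsymbol\psi\propto\mathbf LY_{JM}$, so $\boldsymbol\psi\cdot\mathbf O=0$. Every unnatural-parity nonet therefore has a $\mu_1$ with the sign (12) whenever $\tilde h>0$. This covers contact and Gaussian-smeared hyperfine forces, with any confining potential.

For natural parity and $h=0$, the sign is (12) whenever $\tilde{\mathcal V}<0$. This includes $\mathcal V=c_1x-c_2/x$ with $c_1,c_2>0$, for which $\tilde{\mathcal V}=-8\pi c_1/q^4-4\pi c_2/q^2$. The point $q=0$ is harmless, since $[\boldsymbol\psi\cdot\mathbf O]$ vanishes there.

A short-range $h$ adds a term of the opposite sign for natural parity. In that case we do not claim a fixed sign.

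### 4.2 The full sum for positive charge conjugation

Return to the kinetic energy and radial functions of Sect. 3, with Gaussian $\gamma$ and no hyperfine force. Let $\mathcal V$ be bounded below, with $d\mathcal V/d(x^2)$ completely monotone in $x^2$. Bernstein's theorem [13] then says that $e^{-t\mathcal V(x)}$ is a positive superposition of Gaussians $e^{-sx^2}$, $s\ge0$, for every $t>0$. The class includes $c_1x-c_2/\sqrt{x^2+a^2}$, and the linear plus Coulomb potential follows as $a\to0$.

By the Trotter formula, $K(\tau)$ is a limit of positive superpositions of Gaussian integrals. In each of them the two mesons have nonnegative, time-dependent spring constants. The springs and $\gamma$ involve only $\mathbf Z$ and $\boldsymbol\xi$, so the third coordinate is still free.

Integrate out $\mathbf Z$ and the intermediate values of $\boldsymbol\xi$. The remaining exponent is the minimum, over these variables, of the free action of $\boldsymbol\xi$ plus nonnegative terms. It is therefore at least the minimal free action. So $M$ again has the form (7), with some positive semidefinite $D$. Eqs. (9)–(11) hold with $\lambda=1$ and another positive prefactor, and
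$$W-U=\det D/\det M\ge0 .$$

The sign of $u$ is no longer known, but $u^{L-1}\ge0$ for odd $L$. Since $B({}^3L_L)=U-W$, every Gaussian term contributes $K\le0$. Hence, at all energies below threshold and for arbitrary masses and widths,
$$A(E)\ge0\qquad\text{for }1^{++},\,3^{++},\dots \tag{19}$$

Suppose in addition that $m=m'$ and the four widths are equal. Then $R=R'$, so $u=u'$ and $v=v'$. It follows that $V\ge0$ and $W\ge U\ge0$, and (11) gives $A(E)\le0$ for $0^{++},2^{++},4^{++},\dots$. Both statements agree with (12).

## 5. Conclusion

1) With harmonic confinement and a uniform hyperfine splitting, the sum over all two-meson loops is given by (2), (10) and (11). Neither closure nor truncation is used.

2) Below threshold the mixing has the sign $-CP(-1)^J$, and the P-wave nonets are ordered as in (13). The large scalar mixing argued for in [3,7] becomes a strict inequality. The axial nonets can mix more than the tensor nonet only through the hyperfine splitting, and not through selection rules alone.

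3) The closure cancellation is the first of $J$ sum rules. For equal masses and oscillator widths, the mixing decreases exponentially with $L$ at all real energies.

4) For linear plus Coulomb confinement, the sign rule holds for the first correction to closure, and for the full sum in the $C=+$ triplet nonets, under the conditions of Sect. 4. The full rule for such potentials remains unproved.

5) These are quark-model results for the two-meson time ordering. Gluonic annihilation must be added before they are compared with QCD, and $\phi$ production in $N\bar N$ annihilation is not treated here.
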